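# Kleene Star with Silent Steps: Closure and Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basic process algebra with deadlock and the binary Kleene star is the process-algebraic counterpart of regular expressions. In 2020, Grabmayer and Fokkink proved that a few equations and a fixpoint rule in one unknown axiomatise it modulo strong bisimilarity. We solve the corresponding problem with silent steps, giving complete axiomatisations of rooted branching, η-, delay and weak bisimilarity. Loops may be nested arbitrarily and may be silent, whereas earlier results restricted loop bodies to sums of actions. The proof adapts the closure method from the completeness theorem for Concurrent Kleene Algebra.

## 1 Introduction

Milner [15] proposed to read regular expressions as processes, and asked whether a variant of Salomaa's axioms is complete for bisimilarity. Bergstra, Bethke and Ponse [4] developed the subject using the binary star $e\circledast f$, which repeats $e$ until it chooses to continue as $f$. Once deadlock is present, no finite set of equations suffices [17]. Completeness of the natural system, with one fixpoint rule, was proved for the binary star by Grabmayer and Fokkink [11], and for Milner's syntax by Grabmayer [10].

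These theorems concern *strong* bisimilarity, under which every step is observable. Verification usually requires a silent action $\tau$ and an equivalence that abstracts from it. The four classical choices are branching, η-, delay and weak bisimilarity [9]. Their rooted versions were axiomatised for loops whose body is one action [1], and then for loops whose body is a sum of actions [8]. To our knowledge, the case of arbitrary bodies has remained open for all four. This paper settles it (Corollary 4.13). The axioms are those of [11] with a guard on the fixpoint rule, the usual $\tau$-laws, and two laws for silent loops.

As an illustration, take a server that receives a request $r$, makes internal attempts until one succeeds, sends an answer $a$, and repeats this until it is stopped by $b$. Its correctness is the equation
$$\bigl(r\cdot((\tau\cdot\tau)\circledast(\tau\cdot a))\bigr)\circledast b\;=\;(r\cdot a)\circledast b .$$
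The two sides are not strongly bisimilar, and neither lies in the fragments of [1, 8].

For calculi with general recursion, completeness with silent steps is classical [16, 7]. Those proofs merge two systems of equations and solve the result. This is not possible with the star, which cannot solve every finite system [15].

We follow instead the method by which Kappé, Brunet, Silva and Zanasi [12] proved completeness of Concurrent Kleene Algebra. They express the coarser of two semantics as a closure of the finer one. They then perform this closure on terms, justify it through a linear system, and appeal to completeness for the finer semantics. In our case the finer semantics is strong bisimilarity. The difficulty is to find an operation that terms can express, since the obvious candidate is not one.

Section 2 outlines the argument and Section 3 collects definitions and basic lemmas. Section 4 contains the completeness proof. Section 5 discusses related work and the limits of the result.

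## 2 Overview of the Completeness Proof

The usual reduction from weak to strong bisimilarity is *saturation*: add an $a$-transition wherever there is a path labelled $\tau\cdots\tau a\tau\cdots\tau$. This has no syntactic counterpart.

**Example 2.1.** Let $e=(a\cdot(\tau+c))\circledast b$. It terminates by $b$, or moves by $a$ to a state $s$ that returns to $e$ by $\tau$ or $c$. After saturation, $s$ can also terminate by $b$, but only $s$ can perform $c$. A term strongly bisimilar to the result would have two distinct, mutually reachable states that both terminate in one step. By Lemma 3.4(iii), there is no such term.

We therefore remove transitions. The *reduct* of a process identifies equivalent states and discards every transition that a longer path can imitate. Equivalent states have the same reduct. A *closure* of a term will be a term that is strongly bisimilar to its reduct, and provably interchangeable with it after an action. We obtain closures in three stages.

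1. We eliminate cycles of silent steps. For the resulting terms, the derivations of [11] can be replayed in our system, although our fixpoint rule is weaker.
2. We construct a *preclosure*, which has the right behaviour but is not yet known to be provably related to the original term. This uses the fact that terms can express deletion of transitions and bypassing of states.
3. We use the preclosures to solve the linear system of the original term. Solutions of that system are provably unique, so preclosures are closures.

## 3 Preliminaries

Fix a set $A$ of visible actions and a symbol $\tau\notin A$. We let $\alpha,\beta$ range over $A\cup\{\tau\}$. The parameter $\mathsf T\in\{b,\eta,d,w\}$ selects the branching, η-, delay or weak semantics, and is fixed throughout. The lemmas of this section are proved in Appendix A.

### 3.1 Charts

A *chart* is a labelled transition system with a distinguished state $\surd$ that has no transitions. We write $s\Rightarrow t$ if a possibly empty $\tau$-path leads from $s$ to $t$. Strong bisimilarity, which relates $\surd$ only to $\surd$, is written $\sim$. We also use it between states of different charts.

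A state is *normed* if it can reach $\surd$, and *silent* if it can do so by $\tau$-steps. It is *convergent* if no state reachable from it, including itself, starts an infinite $\tau$-path. These properties are invariant under $\sim$.

**Definition 3.1.** A *$\mathsf T$-path labelled $\alpha$* is a path $t\Rightarrow t_1\xrightarrow{\alpha}t_2\Rightarrow t'$ whose first segment is empty if $\mathsf T\in\{b,\eta\}$, and whose last segment is empty if $\mathsf T\in\{b,d\}$.

If $\mathsf T\ne b$, every non-empty $\tau$-path is a $\mathsf T$-path labelled $\tau$.

**Definition 3.2.** A symmetric relation $Z$ is a *$\mathsf T$-bisimulation* if $s\,Z\,t$ implies the following.

- If $s=\surd$, then $t\Rightarrow\surd$.
- If $s\xrightarrow{\alpha}s'$, then either $\alpha=\tau$ and $s'\,Z\,t$, or there is a path $t\Rightarrow t_1\xrightarrow{\alpha}t_2\Rightarrow t'$ with $s'\,Z\,t'$. In the latter case we also require $s\,Z\,t_1$ if $\mathsf T\in\{b,\eta\}$, and an empty last segment if $\mathsf T\in\{b,d\}$.

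The largest $\mathsf T$-bisimulation is written $\approx$. States $s,t$ are *rooted $\mathsf T$-bisimilar*, written $s\simeq t$, if for every $s\xrightarrow{\alpha}s'$ there is a $\mathsf T$-path labelled $\alpha$ from $t$ to some $t'\approx s'$, and conversely.

Both $\approx$ and $\simeq$ are equivalence relations [9, 3, 1]. For $\mathsf T=w$, the latter is observational congruence. A transition $s\xrightarrow{\tau}t$ is *inert* if $s\approx t$. A state without inert transitions is *stable*.

### 3.2 Star expressions

**Definition 3.3.** *Terms* are given by
$$e,f::=0\mid\alpha\mid e+f\mid e\cdot f\mid e\circledast f .$$
The terms and $\surd$ are the states of a chart. With the convention $\surd\cdot u=u\cdot\surd=u$, its transitions are generated as follows.

- $\alpha\xrightarrow{\alpha}\surd$.
- If $e\xrightarrow{\alpha}t$, then $e+f\xrightarrow{\alpha}t$, $\;f+e\xrightarrow{\alpha}t$ and $f\circledast e\xrightarrow{\alpha}t$.
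- If $e\xrightarrow{\alpha}t$, then $e\cdot f\xrightarrow{\alpha}t\cdot f$ and $e\circledast f\xrightarrow{\alpha}t\cdot(e\circledast f)$.

Unless another chart is named, "state" refers to this one. Let $R(e)$ be the set of states reachable from $e$ in at least one step.

**Lemma 3.4.** Let $e,f$ be terms.

(i) $R(e)$ is finite, and
$$R(e+f)=R(e)\cup R(f),\qquad R(e\circledast f)=R(e)\cdot(e\circledast f)\,\cup\, R(f).$$
The set $R(e\cdot f)$ is $R(e)\cdot f\cup R(f)$ if $e$ is normed, and $R(e)\cdot f$ otherwise.

(ii) The term $e+f$ is convergent iff $e$ and $f$ are. The term $e\cdot f$ is convergent iff $e$ is and, in case $e$ is normed, so is $f$. The term $e\circledast f$ is convergent iff $e$ and $f$ are and $e$ is not silent.

(iii) Two distinct, mutually reachable states of $R(e)$ cannot both have a transition to $\surd$.

**Definition 3.5.** The relation $\equiv$ is the least congruence on terms satisfying the following for all terms $x,y,z$.

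The *basic equations*:
$$x+y\equiv y+x\qquad (x+y)+z\equiv x+(y+z)\qquad x+x\equiv x\qquad x+0\equiv x$$
$$(x+y)\cdot z\equiv x\cdot z+y\cdot z\qquad (x\cdot y)\cdot z\equiv x\cdot(y\cdot z)\qquad 0\cdot x\equiv0$$
$$x\circledast y\equiv x\cdot(x\circledast y)+y\qquad (x\circledast y)\cdot z\equiv x\circledast(y\cdot z)$$

The *fixpoint rule*:
$$z\equiv x\cdot z+y\ \implies\ z\equiv x\circledast y\qquad\text{if $x$ is not silent.}$$

The *laws for silent steps*:

| | Law | Condition |
|---|---|---|
| B1 | $x\cdot\tau\equiv x$ | |
| B2 | $x\cdot(\tau\cdot(y+z)+y)\equiv x\cdot(y+z)$ | |
| F1 | $\tau\cdot((\tau+y)\circledast z)\equiv\tau\cdot(y\circledast z)$ | |
| F2 | $\tau\cdot((\tau\cdot x+y)\circledast z)\equiv\tau\cdot((x+y)\circledast z)$ | $x$ silent |
| T2 | $\tau\cdot x\equiv\tau\cdot x+x$ | $\mathsf T\in\{d,w\}$ |
| T3 | $\alpha\cdot(\tau\cdot x+y)\equiv\alpha\cdot(\tau\cdot x+y)+\alpha\cdot x$ | $\mathsf T\in\{\eta,w\}$ |

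We abbreviate $e+f\equiv f$ to $e\leqq f$. The empty sum is $0$.

Silence is a syntactic condition, like Salomaa's empty word property. The only silent constant is $\tau$. A sum is silent iff one summand is, a product iff both factors are, and $e\circledast f$ iff $f$ is.

**Lemma 3.6.** If $e\equiv f$, then $e\simeq f$.

We rely on the following theorem, in which $\tau$ is treated as an ordinary action.

**Theorem 3.7** (Grabmayer and Fokkink [11]). Let $\equiv_s$ be the least congruence satisfying the basic equations and the fixpoint rule *without* its side condition. Then $e\equiv_s f$ iff $e\sim f$.

The unrestricted rule is unsound for $\simeq$. From $\tau\cdot a\equiv\tau\cdot(\tau\cdot a)+0$ it would derive $\tau\cdot a\equiv\tau\circledast0$. Theorem 3.7 therefore cannot be applied directly.

### 3.3 Linear systems

The chart of a term can be read as a linear system, with one unknown and one equation for each reachable term. The states themselves solve this system.

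**Lemma 3.8.** Every term $e$ satisfies $e\equiv\sum_{e\xrightarrow{\alpha}t}\alpha\cdot t$.

Inequalities for single steps extend to paths.

**Lemma 3.9.** Consider a $\mathsf T$-path labelled $\alpha$ from $p$ to $q$, in any chart. Let $z$ map its states to terms or $\surd$. Suppose that for each step $r\xrightarrow{\beta}r'$ of the path, $z(r)$ is a term and $\beta\cdot z(r')\leqq z(r)$. Then $\alpha\cdot z(q)\leqq z(p)$.

For convergent terms, the solution is unique.

**Lemma 3.10.** Let $e$ be convergent, and let $y$ map $R(e)\cup\{\surd\}$ to states. Suppose that for each term $s\in R(e)$, the value $y(s)$ is a term and $y(s)\equiv\sum_{s\xrightarrow{\alpha}t}\alpha\cdot y(t)$. Then
$$\sum_{e\xrightarrow{\alpha}t}\alpha\cdot y(t)\equiv e\cdot y(\surd).$$

If $\surd\notin R(e)$, we may take $y$ to be the identity on $R(e)$ and choose $y(\surd)$ freely. With Lemma 3.8, this gives:

**Corollary 3.11.** If $e$ is convergent and not normed, then $e\cdot g\equiv e$ for every term $g$.

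## 4 Completeness

### 4.1 Convergence

We first show that it suffices to consider convergent terms, and that Theorem 3.7 is available for them.

**Lemma 4.1.** Every term is provably equal to a convergent term.

*Proof.* For a convergent term $e$, define $e^\circ$ by recursion on the length of the longest $\tau$-path from $e$. It is the sum, over the transitions $e\xrightarrow{\alpha}t$, of

- $0$, if $\alpha=\tau$ and $t=\surd$;
- $t^\circ$, if $\alpha=\tau$ and $t$ is a silent term;
- $\alpha\cdot t$, otherwise.

By induction, $e^\circ$ is convergent and not silent. By the same induction, for all $y,z$,
$$\tau\cdot((e+y)\circledast z)\equiv\tau\cdot((e^\circ+y)\circledast z).$$
To see this, expand $e$ by Lemma 3.8 and treat the summands one at a time. In the first case, apply F1. In the second, apply F2 and then the induction hypothesis.

The lemma now follows by structural induction. By Lemma 3.4(ii), only $e\circledast f$ with $e,f$ convergent needs attention. Using B1,
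$$e\circledast f\equiv e\cdot\tau\cdot(e\circledast f)+f\equiv e\cdot\tau\cdot(e^\circ\circledast f)+f,$$
and the last term is convergent. ∎

**Lemma 4.2.** If $e,f$ are convergent terms and $e\sim f$, then $e\equiv f$.

*Proof.* By Theorem 3.7 there is a derivation of $e\equiv_s f$. The two sides of each equation in it are strongly bisimilar, so either both are convergent or neither is. We show by induction on the derivation that every equation with convergent sides holds for $\equiv$.

Basic equations, reflexivity, symmetry and transitivity are immediate. Consider a congruence step for $+$ or $\circledast$ with a convergent conclusion. Its premises are convergent by Lemma 3.4(ii), so the induction hypothesis applies.

The same holds for a step concluding $e_0\cdot e_1\equiv_s f_0\cdot f_1$ with $e_0$ normed. If $e_0$ is not normed, neither is $f_0$. Both are convergent, and Corollary 3.11 gives $e_0\cdot e_1\equiv e_0\equiv f_0\equiv f_0\cdot f_1$.

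Finally, suppose $z\equiv_s x\circledast y$ is inferred from $z\equiv_s x\cdot z+y$. Since $z$ is convergent, the premise holds for $\equiv$. Since $x\circledast y$ is convergent, $x$ is not silent. Our fixpoint rule therefore applies. ∎

### 4.2 The reduct

From now on, a *class* is a $\approx$-class of convergent states, and $[s]$ is the class of $s$.

**Definition 4.3.** The *quotient* is the chart of classes with terminal state $[\surd]$. It has a transition $[s]\xrightarrow{\alpha}[t]$ for every non-inert transition $s\xrightarrow{\alpha}t$ of a convergent state.

A transition $c\xrightarrow{\alpha}d$ is *redundant* if the quotient has a $\mathsf T$-path labelled $\alpha$ from $c$ to $d$ with at least two steps. Otherwise it is *essential*. The *reduct* is the quotient restricted to its essential transitions.

Let the *rank* $\rho(c)$ be the minimum, over $s\in c$, of the length of the longest $\tau$-path from $s$.

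**Lemma 4.4.**

(i) Every class contains a stable state.

(ii) A term in $[\surd]$ has at least one transition, and all its transitions are inert.

(iii) If $c\xrightarrow{\tau}d$ in the quotient, then $\rho(d)<\rho(c)$. In particular, all states of the reduct are convergent.

(iv) Only finitely many classes are reachable from a given class.

*Proof.* For (i), follow inert transitions, which must stop by convergence. Part (ii) follows from Definition 3.2, because $\surd$ has no transitions.

For (iii), let $s\in c$ attain $\rho(c)$. It must match a $\tau$-transition from $c$ into $d\neq c$. So it has a non-empty $\tau$-path into $d$, and $\rho(d)<\rho(c)$.

For (iv), repeated matching shows that every class reachable from $[s]$ contains a state reachable from $s$. There are finitely many of those. ∎

The next lemma shows that the reduct can be reached without adding transitions to any stable state.

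**Lemma 4.5.** If $c\xrightarrow{\alpha}d$ is essential and $s\in c$ is stable, then $s\xrightarrow{\alpha}t$ for some $t\in d$.

*Proof.* Some state of $c$ has a non-inert $\alpha$-transition into $d$. The state $s$ matches it by a path $s\Rightarrow t_1\xrightarrow{\alpha}t_2\Rightarrow t'\in d$. Its first step is not inert, because $s$ is stable.

If $\mathsf T\in\{b,\eta\}$, then $t_1\in c$. The first segment is then empty, since otherwise $\rho([t_1])<\rho(c)$ by Lemma 4.4(iii). So in all four cases we have a $\mathsf T$-path.

Delete its inert steps and pass to classes. The result is a $\mathsf T$-path labelled $\alpha$ from $c$ to $d$ in the quotient; for $\alpha=\tau$, this uses the remark after Definition 3.1. It begins with the image of the first step. As $c\xrightarrow{\alpha}d$ is essential, it has no other step. Hence the first step has label $\alpha$ and ends in $d$. ∎

**Definition 4.6.** A *preclosure* of a convergent state $s$ is a state $u$ that is strongly bisimilar to $[s]$ in the reduct. It is a *closure* if moreover $\tau\cdot s\equiv\tau\cdot u$.

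**Lemma 4.7.** If every convergent state has a closure, then $e\simeq f$ implies $e\equiv f$.

*Proof.* Let $s\approx t$ be convergent. Their closures are strongly bisimilar, and convergent by Lemma 4.4(iii). So they are both $\surd$, or provably equal by Lemma 4.2. Hence $\tau\cdot s\equiv\tau\cdot t$, and B1 gives $\alpha\cdot s\equiv\alpha\cdot t$ for every $\alpha$.

Now let $e\simeq f$. By Lemmas 4.1 and 3.6 we may assume that both are convergent. Each transition $e\xrightarrow{\alpha}s$ is matched by a $\mathsf T$-path labelled $\alpha$ from $f$ to some $t\approx s$. By Lemma 3.8, we can apply Lemma 3.9 to this path with $z$ the identity. This gives $\alpha\cdot s\equiv\alpha\cdot t\leqq f$. Summing over the transitions of $e$ yields $e\leqq f$, and the converse is symmetric. ∎

### 4.3 Preclosure

Whether a transition is inert or redundant depends on the context of the subterm that produces it. To obtain a statement that admits structural induction, we allow arbitrary choices of what to remove.

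**Definition 4.8.** A *routing* $\theta$ declares each term either *kept* or *skipped*. It selects a subset of the transitions of each kept term, and one $\tau$-transition of each skipped term.

For a convergent state $s$, follow the selected transitions through skipped terms until a kept term or $\surd$ is reached, and call the result $s^\theta$. The *routed chart* consists of $\surd$ and the kept convergent terms. It has a transition $s\xrightarrow{\alpha}t^\theta$ for each selected transition $s\xrightarrow{\alpha}t$ of such a term.

A state $u$ *realises $s$ under $\theta$* if $u$, in the chart of terms, is strongly bisimilar to $s^\theta$ in the routed chart.

**Lemma 4.9.** Under every routing, every convergent state has a realiser.

*Proof.* The state $\surd$ realises itself. Suppose all successors $t$ of a convergent term $s$ have realisers $u_t$. If $s$ is kept, it is realised by the sum of $\alpha\cdot u_t$ over its selected transitions. If it is skipped, it is realised by $u_t$ for its selected successor $t$.

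It therefore suffices to show, by induction on a convergent term $e$ and for all $\theta$ at once, that every state in $R(e)$ has a realiser. Constants are trivial, and sums follow from Lemma 3.4.

For the other cases, let $g=e_1$ if $e=e_0\cdot e_1$, and let $g=e$ if $e=e_0\circledast e_1$. The transitions of a term $s$ correspond bijectively to those of $s\cdot g$. So there is a routing $\theta'$ that treats $s$ as $\theta$ treats $s\cdot g$. By induction, each $s\in R(e_0)$ has a realiser $u_s$ under $\theta'$. For a state $v$, to be chosen below, put
$$Z=\{(u\cdot v,\ (s\cdot g)^\theta)\;:\;s\in R(e_0),\ u\text{ realises }s\text{ under }\theta'\}.$$

Consider a pair in $Z$ with $u\ne\surd$. Then $s'=s^{\theta'}$ is a term, and $(s\cdot g)^\theta=s'\cdot g$. The routed transitions of this state lead to $(t\cdot g)^\theta$, for the transitions $s'\xrightarrow{\alpha}t$ selected by $\theta'$. These match, in both directions, transitions $u\xrightarrow{\alpha}u'$ in which $u'$ realises $t$ under $\theta'$. So the pair satisfies the bisimulation conditions with respect to $Z$.

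The only possible pair with $u=\surd$ is $(v,g^\theta)$. We choose $v$ so that this pair, if it occurs, satisfies the bisimulation conditions with respect to $Z\cup{\sim}$. That relation is then a strong bisimulation, and $u_s\cdot v$ realises $s\cdot g$ for every $s\in R(e_0)$.

*Case $e=e_0\cdot e_1$.* If $e_0$ is not normed, the pair does not occur, and we take $v=0$. Otherwise $e_1$ is convergent. By induction, the states of $R(e_1)$ have realisers under $\theta$, and hence so does $e_1$. Let $v$ realise $e_1$.

*Case $e=e_0\circledast e_1$.* By induction, each $t\in R(e_1)$ has a realiser $w_t$ under $\theta$. There are three possibilities.

- Suppose $e$ is kept. Take
$$v=\Bigl(\sum\alpha\cdot u_t\Bigr)\circledast\Bigl(\sum\alpha\cdot w_t\Bigr).$$
The sums range over the transitions $e_0\xrightarrow{\alpha}t$ and $e_1\xrightarrow{\alpha}t$, respectively, that induce selected transitions of $e$. The successors $u_t\cdot v$ of $v$ are related to $(t\cdot e)^\theta$ by $Z$. The successors $w_t$ are related to $t^\theta$ by $\sim$.

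- Suppose $e$ is skipped along a transition induced by $e_1\xrightarrow{\tau}t$. Then $e^\theta=t^\theta$, and we take $v=w_t$.

- Suppose $e$ is skipped along a transition induced by $e_0\xrightarrow{\tau}t$. Then $e^\theta=(t\cdot e)^\theta$. We have $u_t\neq\surd$, since otherwise $t\Rightarrow\surd$ and $e_0$ would be silent. Take $v=u_t\circledast0$. It has the same transitions as $u_t\cdot v$, and the pair $(u_t\cdot v,e^\theta)$ was treated above.

By Lemma 3.4(i), this accounts for all of $R(e)$. ∎

The last case moves the head of a loop. For instance, in $(\tau\cdot(a+b)+a)\circledast0$ the initial $\tau$ is inert, and skipping it produces $(a+b)\circledast0$.

**Lemma 4.10.** Every convergent state has a preclosure.

*Proof.* Define a routing $\theta$ as follows. Skip each unstable convergent term along an inert transition. Keep each stable convergent term $s$, and select those $s\xrightarrow{\alpha}t$ for which $[s]\xrightarrow{\alpha}[t]$ is essential. Treat the other terms arbitrarily.

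Then $s^\theta\approx s$ for every convergent $s$. The map $s\mapsto[s]$ is a strong bisimulation from the routed chart to the reduct. Indeed, routed transitions map to essential ones by construction, and every essential transition is matched by Lemma 4.5. By Lemma 4.4(ii), only $\surd$ maps to $[\surd]$. A realiser of $s$ under $\theta$ is therefore a preclosure of $s$. ∎

### 4.4 Closure

It remains to connect a term with its preclosure inside the proof system. Justifying the deletions one at a time would be circular: the reason that a step is inert may involve the same step in a later iteration (see Appendix B). We justify them all at once by solving a linear system.

For each class $c$, fix a preclosure $x(c)$ of its members. Then $x(c)=\surd$ exactly when $c=[\surd]$. For every other class,
$$x(c)\equiv\sum_{c\xrightarrow{\alpha}d\text{ essential}}\alpha\cdot x(d).\tag{1}$$
The sum is finite by Lemmas 4.4(i) and 4.5. Both sides are strongly bisimilar to $c$ in the reduct, so Lemma 4.2 proves the equation.

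The redundant transitions can now be restored.

**Lemma 4.11.** For every transition $c\xrightarrow{\alpha}d$ of the quotient, $\alpha\cdot x(d)\leqq x(c)$.

*Proof.* By Lemma 4.4(ii), the class $[\surd]$ has no transitions, so $x(c)$ is a term.

Call $\rho(c)-\rho(d)$ the *drop* of the transition. Order transitions by putting $\tau$-transitions before visible ones, and comparing drops within each kind. We use induction on this order, restricted to the classes reachable from $c$. There it is well-founded by Lemma 4.4(iv).

For an essential transition, the claim follows from (1). A redundant transition has a $\mathsf T$-path with the same label and endpoints, and at least two steps. The drops of these steps add up to $\rho(c)-\rho(d)$, and each $\tau$-step has positive drop.

If $\alpha=\tau$, every step therefore has smaller drop than the transition. If $\alpha$ is visible, the visible step has smaller drop, and the other steps are $\tau$-steps. In both cases the induction hypothesis applies to every step, and Lemma 3.9 gives the claim. ∎

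**Theorem 4.12.** Every convergent state $s$ has a closure, namely $x([s])$.

*Proof.* Put $y(\surd)=\surd$, and for a convergent term $s$ put
$$y(s)=\sum_{s\xrightarrow{\alpha}t}\alpha\cdot x([t]).$$
We claim that for all convergent states $s$ and all $\beta$,
$$\beta\cdot y(s)\equiv\beta\cdot x([s]).\tag{2}$$
This is trivial for $s=\surd$. For a term $s$ with class $c$, there are three cases.

- If $c=[\surd]$, then $y(s)\equiv\tau$ by Lemma 4.4(ii), and (2) follows from B1.
- If $c\ne[\surd]$ and $s$ is stable, then $y(s)\leqq x(c)$ by Lemma 4.11. Also $x(c)\leqq y(s)$, by (1) and Lemma 4.5.
- If $c\neq[\surd]$ and $s$ is unstable, then $y(s)\equiv\tau\cdot x(c)+r$, where $r$ collects the summands of the non-inert transitions. Lemma 4.11 gives $r\leqq x(c)$. By B2,
$$\beta\cdot y(s)\equiv\beta\cdot\bigl(\tau\cdot(r+x(c))+r\bigr)\equiv\beta\cdot(r+x(c))\equiv\beta\cdot x(c).$$

Applying (2) to the summands of $y(s)$, we obtain
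$$y(s)\equiv\sum_{s\xrightarrow{\alpha}t}\alpha\cdot y(t)$$
for every convergent term $s$. Since $y(\surd)=\surd$, Lemma 3.10 gives $y(s)\equiv s$. By (2), we conclude that $\tau\cdot s\equiv\tau\cdot x([s])$. ∎

**Corollary 4.13.** For each of rooted branching, η-, delay and weak bisimilarity, and for all terms $e,f$,
$$e\equiv f\iff e\simeq f .$$

*Proof.* Combine Lemma 3.6, Lemma 4.7 and Theorem 4.12. ∎

## 5 Discussion and further work

Uniqueness of solutions in a single unknown thus suffices for all four classical congruences with silent steps. For $\mathsf T\neq b$, the side condition of F2 can also be removed. A silent $x$ then satisfies $\tau\leqq x$ by Lemmas 3.8 and 3.9, so the unconditional instance with $\tau+x$ in place of $x$ is enough.

The plan of the proof comes from [12], which credits Laurence and Struth with the observation that closures imply completeness. Our version differs in two ways. The closure removes transitions, because adding them is obstructed by Example 2.1. Also, the known completeness theorem is used twice: to compare closures in Lemma 4.7, and already to justify them, through equation (1).

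Several other ingredients have precedents.

- Minimising a transition system to its essential transitions is studied by Eloranta, Tienari and Valmari [6].
- The laws B1, B2, T2 and T3 are standard [9]. F1 is a form of fair iteration [4], and F2 is modelled on the laws for unguarded recursion in [16, 7].
- Lemma 3.10 is a guarded version of the uniqueness result in [11].
- Replaying derivations of [11] in a more restrictive system, as in Lemma 4.2, was used for guarded programs by Kappé, Schmid and Silva [14].

Kappé and Schmid [13] generalise [11] to other kinds of branching, but for strong bisimilarity. The pure equational theory without deadlock and without silent steps was settled in [5].

Our theorem concerns the binary star. It does not cover Milner's syntax with the constant $1$, for which the strong case is [10]. There, a state such as $(1+a)\cdot h$ inherits the transitions of a loop $h$. They cannot in general be selected independently at the two states, so our proof of Lemma 4.9 does not carry over. We leave that case open. The divergence-preserving equivalences, for which F1 is unsound, are another natural next step.

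## A Proofs for Section 3

**Proof of Lemma 3.4.** The identities in (i) are read off from the transition rules, and finiteness follows by induction.

For (ii), a $\tau$-path from $s\cdot g$ follows a $\tau$-path from $s$ until that path terminates, and then continues from $g$. So an infinite $\tau$-path below a compound term either eventually follows one below a reachable operand, or returns to $e\circledast f$ through $e$, which makes $e$ silent. Conversely, each of these situations produces an infinite $\tau$-path below the compound term.

For (iii), use induction. If one of two mutually reachable states lies in a set $R(g)$, both do. This handles sums. A state $s\cdot g$, with $s$ and $g$ terms, has no transition to $\surd$. Hence in $R(e_0\cdot e_1)$ or $R(e_0\circledast e_1)$, at most one state outside $R(e_1)$ has such a transition. So one of the two given states lies in $R(e_1)$, hence both do, and the induction hypothesis applies. ∎

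**Proof of Lemma 3.6.** Relations below are understood to be symmetrically closed.

*Congruence.* Let $e\simeq e'$ and $f\simeq f'$. The case of $+$ is immediate. For products, put $(g,g')=(f,f')$, and for stars put $(g,g')=(e\circledast f,\,e'\circledast f')$. The pairs $(s\cdot g,s'\cdot g')$ with $s\approx s'$, together with $\approx$, form a $\mathsf T$-bisimulation. If $s\neq\surd$, lift the answer of $s'$. If $s=\surd$, first move by $s'\cdot g'\Rightarrow g'$, and then use the $\mathsf T$-path supplied by $e\simeq e'$ or $f\simeq f'$. Lifting these paths also gives the root condition.

*Equations.* The basic equations hold up to $\sim$. The laws B1, B2, T2 and T3 are the standard sound $\tau$-laws [9, 2].

For F1 and F2, let $h$ and $h'$ be the left and right loops. It suffices to relate them by a branching bisimulation. For F1, take the identity together with all pairs $(s\cdot h,s\cdot h')$. For F2, add the pair $(x\cdot h,h')$. The step $h\xrightarrow{\tau}x\cdot h$ is answered by standing still. The state $h$ answers a transition of $h'$ induced by $x$ after first moving to $x\cdot h$. The state $x\cdot h$ answers one induced by $y$ or $z$ after first moving by $x\cdot h\Rightarrow h$, which is possible because $x$ is silent. All other transitions match directly.

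*Fixpoint rule.* We use the usual approximation argument [2]. Equip states with a counter $n$ that decreases at each visible step. States with counter $0$ are deadlocked, and $(\surd,n)$ counts as $\surd$ for $n>0$. Write $s\approx_n t$ for $(s,n)\approx(t,n)$. Truncating matching paths shows that ${\approx}\subseteq{\approx_{n+1}}\subseteq{\approx_n}$.

The intersection of the $\approx_n$ is a $\mathsf T$-bisimulation. Indeed, by Lemma 3.4(i) there are only finitely many choices for the states $t_1,t_2,t'$ in an answer to a given transition. So one answer works for infinitely many $n$, and hence for all.

Let $z\simeq x\cdot z+y$ with $x$ not silent, and put $h=x\circledast y$. Every path from $x$ to $\surd$ contains a visible step. Matching steps identically until $x$ terminates shows that $z\approx_n h$ implies $x\cdot z+y\approx_{n+1}x\cdot h+y$, and so $z\approx_{n+1}h$. As $z\approx_0h$, we obtain $z\approx h$. Then $s\cdot z\approx s\cdot h$ for every state $s$, and therefore
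$$z\simeq x\cdot z+y\simeq x\cdot h+y\simeq h.\qquad∎$$

**Proof of Lemma 3.8.** Use induction on $e$. Constants and sums are immediate. For a product, use right distributivity, associativity and $0\cdot x\equiv0$. For a star, unfold once and proceed in the same way. ∎

**Proof of Lemma 3.9.** Write the path as $p\Rightarrow p'\xrightarrow{\alpha}q'\Rightarrow q$.

If $r\xrightarrow{\tau}r'$ is a step of the first segment, then T2 is available and $z(r')$ is a term. So $z(r')\leqq\tau\cdot z(r')\leqq z(r)$.

If it is a step of the last segment, then T3 is available. Since $z(r)\equiv\tau\cdot z(r')+z(r)$, it gives $\alpha\cdot z(r')\leqq\alpha\cdot z(r)$. When $z(r')=\surd$, use T3 with $x=\tau$, together with B1.

Altogether, $\alpha\cdot z(q)\leqq\alpha\cdot z(q')\leqq z(p')\leqq z(p)$. ∎

**Proof of Lemma 3.10.** Use induction on $e$. Write $u$ for the sum in the conclusion, and $k$ for $y(\surd)$. Constants and sums are immediate.

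Let $e=e_0\cdot e_1$. Put $y_0(s)=y(s\cdot e_1)$ for terms $s\in R(e_0)$, and $y_0(\surd)=e_1\cdot k$. If $e_0$ is normed, then $e_1$ is convergent and belongs to $R(e)$, so induction gives $y(e_1)\equiv y_0(\surd)$. Otherwise $y_0(\surd)$ occurs in no equation. In both cases $y_0$ satisfies the hypothesis for $e_0$. Hence $u\equiv e_0\cdot(e_1\cdot k)\equiv e\cdot k$.

Let $e=e_0\circledast e_1$. Put $y_0(s)=y(s\cdot e)$ for terms $s\in R(e_0)$, and $y_0(\surd)=u$. If $e_0$ is normed, then $e\in R(e)$ and $y(e)\equiv u$. So again $y_0$ satisfies the hypothesis for $e_0$. Applying the induction hypothesis to both operands gives $u\equiv e_0\cdot u+e_1\cdot k$. Since $e$ is convergent, $e_0$ is not silent. The fixpoint rule yields $u\equiv e_0\circledast(e_1\cdot k)\equiv e\cdot k$. ∎

## B Worked example: a circular inert step

Let $\mathsf T=b$, let $q=a\cdot(\tau+a)$, and consider $e=(\tau\cdot(\tau+q))\circledast b$. Its body is silent. As in Lemma 4.1, F2 and F1 give
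$$\tau\cdot e\equiv\tau\cdot((\tau+q)\circledast b)\equiv\tau\cdot h,\qquad\text{where }h=q\circledast b.$$

With $s=(\tau+a)\cdot h$, the transitions below $h$ are
$$h\xrightarrow{a}s,\qquad h\xrightarrow{b}\surd,\qquad s\xrightarrow{\tau}h,\qquad s\xrightarrow{a}h.$$
We have $s\approx h$. However, removing the inert step by B2 would require $a\cdot h\equiv a\cdot s$, which is the equation we are trying to prove.

The routing of Lemma 4.10 skips $s$, and Lemma 4.9 produces the preclosure $x=a\circledast b$. For this term, $a\cdot x\leqq x$ holds by unfolding. So B2 does apply, and
$$x\equiv a\cdot x+b\equiv a\cdot(\tau\cdot x+a\cdot x)+b\equiv q\cdot x+b.$$
As $q$ is not silent, the fixpoint rule gives $x\equiv h$. Hence $\tau\cdot e\equiv\tau\cdot(a\circledast b)$.
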